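\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ta}{\theta}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\IA}{I_{\mathsf A}}
\newcommand{\ID}{I_{\mathsf D}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ad}{\operatorname{Ad}}
\DeclareMathOperator*{\Res}{Res}

\title{An Elliptic Partial Fraction Identity for Spinor Weights\\
and Transformations from $\mathsf D_4$, $\mathsf D_5$ and $\mathsf G_2$ to Type $\mathsf A$}
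\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $r\ge2$ we transform elliptic hypergeometric integrals on the root systems $\mathsf D_4$ and $\mathsf D_5$, containing one half-spin factor, into integrals on $\mathsf A_{r-1}$. Limits of these formulas give transformations, with arbitrarily many parameters, for $\mathsf G_2$, $\mathsf B_3$ and $\mathsf B_4$. This proves the superconformal index identities for the dualities of Pouliot, Pouliot--Strassler, Kawano and Cho, which were conjectured by Spiridonov and Vartanov. The $\mathsf G_2$ beta integral of Ito and Noumi is the first member of one of these families. The proof rests on an extension of the Weierstra{\ss} partial fraction identity to spinor weights, and on two recurrence relations which together determine the integrals. By taking residues we obtain transformations of terminating series, including extensions of the Frenkel--Turaev summation to $\mathsf D_4$ and $\mathsf G_2$.
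\end{abstract}

\section{Introduction}\label{sec:intro}

Many identities for hypergeometric sums and integrals can be traced back to a partial fraction decomposition. Read in the right way, the decomposition is a recurrence relation, and the identity records its solution. A clear instance at the elliptic level is Schlosser's multinomial theorem~\cite{S}. There the Weierstra{\ss} decomposition becomes a Pascal rule for weighted lattice paths, and cutting the paths in two gives Rosengren's $\mathsf A_r$ extension~\cite{R04} of the Frenkel--Turaev summation~\cite{FT}. Schlosser ends by asking how much of this survives for other root systems.

The identities of types $\mathsf A$ and $\mathsf C$ are by now well developed, see~\cite{RW}. At their centre are Rains' transformations~\cite{Ra10} between integrals of different dimensions, whose discrete counterpart in type $\mathsf A$ was found in~\cite{KN,R06}. Integrals of types $\mathsf B$ and $\mathsf D$ that involve only the vector representation are special cases of type $\mathsf C$, see~\cite{DO,SV2}. Much less is known once spinor weights or exceptional root systems appear. Ito and Noumi~\cite{IN} evaluated the $\mathsf G_2$ integral with five parameters, but for a general number of parameters there have only been conjectures.

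These conjectures come from physics. Dolan and Osborn~\cite{DO} observed that a duality between supersymmetric gauge theories predicts an identity between elliptic hypergeometric integrals, the superconformal indices of the two theories. Pouliot~\cite{P}, Pouliot and Strassler~\cite{PS1,PS2}, Kawano~\cite{Ka} and Cho~\cite{Cho} had found dualities that relate the groups $G_2$ and $\Spin(7),\dots,\Spin(10)$ to $\mathrm{SU}(r)$, with $r$ arbitrary. The corresponding families of identities were conjectured by Spiridonov and Vartanov in~\cite{SV1} and~\cite[Section~5]{SV2}. To our knowledge none of these families has been proved. In particular, they are not among the index identities established recently in~\cite{HRW,KY}.

In this paper we prove them. The main result is Theorem~\ref{thm:main}, which treats $\mathsf D_4$ and $\mathsf D_5$. The other cases, Theorems~\ref{thm:spin} and~\ref{thm:G2}, are limits of it. We show that both sides satisfy two recurrence relations. Each recurrence is immediate for one side and needs a shift of contour for the other, and on the $\mathsf D_\ell$ side it also needs a partial fraction identity for spinor weights. When the nome tends to zero, the two recurrences together force a solution to be constant. The remaining factor is found at a pole that the two integrals share.

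Several of the techniques are borrowed. Difference equations obtained by shifting contours go back to Gustafson~\cite{Gu}, and are combined with a normalization at a pole in~\cite{IN}. Recurrences of this kind for the integrals of Rains are studied in~\cite{Ra05}, and expansions in fractional powers of the nome are used in~\cite{Ra18}.

We now fix the notation. Let $0<|p|,|q|<1$, let $\xi$ be a square root of $pq$, and put
\[
\ta(x)=\ta(x;p)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},\qquad
\kappa=(p;p)_\infty(q;q)_\infty,
\]
where $(x;p)_\infty=\prod_{i\ge0}(1-xp^i)$. Lists of arguments and signs $\pm$ abbreviate products, as in $\Gamma(tz^{\pm1})=\Gamma(tz)\Gamma(t/z)$, and $a/bc$ means $a/(bc)$. We use without comment that
\begin{gather*}
\ta(p/x)=\ta(x),\qquad \ta(1/x)=-\ta(x)/x,\qquad \ta(p^mx)=(-x)^{-m}p^{-\binom m2}\ta(x),\\
\Gamma(qx)=\ta(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1,\qquad \lim_{x\to1}(1-x)\Gamma(x)=1/\kappa,
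\end{gather*}
and that $1/\Gamma(x^{\pm1})=\ta(x;p)\ta(1/x;q)$ is holomorphic on $\C^\times$. For $n\in\Z$ the theta shifted factorial is $(a)_n=\Gamma(aq^n)/\Gamma(a)$, so that $(a)_{-n}=1/(pq/a)_n$.

A meromorphic function $h$ on $\C^\times$ is \emph{elliptic} if $h(pw)=h(w)$. By its residues we mean those of $h(w)\,dw/w$. Taken over $\C^\times/p^\Z$, they add up to zero. The basic example is the \emph{Weierstra{\ss} identity}
\begin{equation}\label{eq:W}
\sum_{i=1}^n\frac{\prod_{j=1}^n\ta(a_i/b_j)}{\prod_{j\ne i}\ta(a_i/a_j)}=0,
\qquad a_1\cdots a_n=b_1\cdots b_n .
\end{equation}
The \emph{Frenkel--Turaev summation} states that, for $a^2q^{M+1}=bcde$,
\begin{equation}\label{eq:FT}
\sum_{k=0}^M\frac{\ta(aq^{2k})}{\ta(a)}
\frac{(a,b,c,d,e,q^{-M})_k\,q^k}{(q,aq/b,aq/c,aq/d,aq/e,aq^{M+1})_k}
=\frac{(aq,aq/bc,aq/bd,aq/cd)_M}{(aq/b,aq/c,aq/d,aq/bcd)_M}.
\end{equation}

Section~\ref{sec:def} introduces the two integrals and identifies their residues with terminating series. Section~\ref{sec:rec} contains the partial fraction identity and the recurrence relations, and Section~\ref{sec:main} the main theorem. In Section~\ref{sec:desc} we descend to smaller groups, among them $G_2$. The identities for series are collected in Section~\ref{sec:series}, which closes with some open problems.

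\section{Spinor weights, elliptic integrals and elliptic series}\label{sec:def}

Throughout,
\[
\ell\in\{4,5\},\qquad \ep=\ell-4,\qquad r\ge2,\qquad N=\ell+r .
\]
The root system $\mathsf D_\ell$ has roots $\pm e_i\pm e_k$ and weight lattice $P=\Z^\ell\cup(\Z+\frac12)^\ell$. Its Weyl group $W$ has order $2^{\ell-1}\ell!$ and permutes the vectors $\pm e_i$ transitively. It also permutes the set $\Sigma$ of \emph{half-spin weights}, the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. We put $\sigma_0=(\frac12,\dots,\frac12)$. For $z$ in the torus $H=\operatorname{Hom}(P,\C^\times)$ we write $z^\mu$ for its value at $\mu\in P$, and $z_i=z^{e_i}$. The maximal compact subgroup of $H$ is denoted by $H_0$. For $Y\in\C^\times$ let
\[
\T_Y=\{y\in\C^r:\ y_1\cdots y_r=Y,\ |y_1|=\dots=|y_r|\}.
\]
Integrals over compact groups and their cosets are taken with respect to the invariant probability measure.

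\begin{Definition}\label{def:int}
For $s,t_1,\dots,t_N\in\C^\times$ put $Y=\xi s^{\ep-1}$ and
\begin{align*}
\Psi(z;s,t)&=\frac{\prod_{\sigma\in\Sigma}\Gamma(sz^\sigma)\prod_{i=1}^\ell\prod_{j=1}^N\Gamma(t_jz_i^{\pm1})}
{\prod_{1\le i<k\le\ell}\Gamma(z_i^{\pm1}z_k^{\pm1})},\\
\Phi(y;s,t)&=\frac{\prod_{1\le a\le b\le r}\Gamma(y_ay_b)}{\prod_{a\ne b}\Gamma(y_a/y_b)}
\prod_{a=1}^r\Bigl(\Gamma(\xi y_a/s^2)^\ep\prod_{j=1}^N\Gamma(\xi/t_jy_a)\Bigr).
\end{align*}
The integrals of types $\mathsf D$ and $\mathsf A$ are
\[
\ID=\frac{\kappa^\ell}{|W|}\int_{H_0}\Psi(z;s,t)\,dz,\qquad
\IA=\frac{\kappa^{r-1}}{r!}\int_{\T_Y}\Phi(y;s,t)\,dy .
\]
We further put
\[
\Pi=\Pi_0\prod_{1\le i\le j\le N}\Gamma(t_it_j),\qquad
\Pi_0=\begin{cases}\Gamma(s^2),&\ell=4,\\ \prod_{j=1}^N\Gamma(s^2t_j),&\ell=5.\end{cases}
\]
The parameters are \emph{balanced} if
\begin{equation}\label{eq:bal}
s^{1+\ep}t_1\cdots t_N=\xi^{r-1},\qquad\text{or equivalently}\qquad Ys^2t_1\cdots t_N=\xi^r .
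\end{equation}
\end{Definition}

Choose $\eta$ with $\eta^r=Y$ and write $y=\eta u$ with $u\in\T_1$. The argument of every gamma function in the numerators of $\Psi$ and $\Phi$ is then a character of the torus times one of the \emph{coefficients}
\begin{equation}\label{eq:coef}
s,\quad t_j\quad(\text{for }\Psi),\qquad\qquad \eta^2,\quad \xi/t_j\eta,\quad \xi\eta/s^2\quad(\text{for }\Phi),
\end{equation}
where the last one occurs only for $\ell=5$. We call the parameters \emph{admissible} if all coefficients have modulus less than $1$. Definition~\ref{def:int} is meant for admissible parameters.

The following family of such parameters will be used repeatedly. Choose small positive rational numbers $\rho_0$ and $\rho_1<\dots<\rho_\ell$, and rational numbers $\delta_1>\dots>\delta_r>0$ with sum $2\rho_0+\rho_1+\dots+\rho_\ell$. Put
\[
\rho=\bigl(1+(\ep-1)\rho_0\bigr)/r,\qquad \rho_{\ell+a}=1-\rho-\delta_a\quad(1\le a\le r).
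\]
Then $(1+\ep)\rho_0+\rho_1+\dots+\rho_N=r-1$. With $L$ a common denominator of all these numbers, set
\begin{equation}\label{eq:scale}
\xi=v^L,\qquad p=v^{2L}/q,\qquad s=x_0v^{L\rho_0},\qquad t_j=x_jv^{L\rho_j}.
\end{equation}
Condition~\eqref{eq:bal} becomes $x_0^{1+\ep}x_1\cdots x_N=1$. A quantity asymptotic to a nonzero multiple of $v^{Lc}$ as $v\to0$ is said to have \emph{order} $c$. Thus $p$, $\eta$ and $\xi/t_{\ell+a}\eta$ have orders $2$, $\rho$ and $\delta_a$. Since $\rho$ is close to $1/r$ and $\rho_{\ell+a}$ is close to $1-1/r$, we may assume that $0<\rho_1<\dots<\rho_N<1$ and that the following have order strictly between $0$ and $2$:
\begin{itemize}
\item the coefficients~\eqref{eq:coef} and the arguments of the gamma functions in $\Pi$;
\item every product $s^2\prod_{k\in I}t_k$ in which at most two of the indices exceed $\ell$.
\end{itemize}
In particular, the parameters are admissible for small $v$.

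We need to continue the integrals beyond the admissible region. That integrals of this kind are meromorphic is known, see~\cite[Section~10]{Ra10}. As we also need their residues, we give a direct argument. Its first step is a quantitative form of the rationality of generating functions for linear Diophantine equations, cf.~\cite{St}.

For the moment let $H$ be any complex torus, with character lattice $P$ of rank $d$, and let $\mu_1,\dots,\mu_n\in P$. Consider the nonzero vectors $e\in\N_0^n$ with $\sum e_\nu\mu_\nu=0$. Such a vector is a \emph{circuit} if its support is minimal and its entries are coprime. There are finitely many circuits, and their supports have at most $d+1$ elements. A circuit is \emph{full} if its support has $d+1$ elements and the corresponding $\mu_\nu$ generate $P$. A \emph{pinch} at a point $(a_1,\dots,a_n,p,q)$ is a circuit $e$, together with integers $i_\nu,j_\nu\ge0$ for $\nu$ in its support, such that the monomial
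\[
\pi=\prod_\nu(a_\nu p^{i_\nu}q^{j_\nu})^{e_\nu}
\]
equals $1$ at that point. If $e$ is full, exactly one $z\in H$ satisfies $a_\nu p^{i_\nu}q^{j_\nu}z^{\mu_\nu}=1$ for all $\nu$ in the support. We call it the \emph{location} of the pinch.

\begin{Lemma}\label{lem:cont}
Let $\phi(z;p,q)$ be holomorphic for $z\in H$ and $|p|,|q|<1$. The integral
\[
I=\int_{H_0}\phi(z;p,q)\prod_{\nu=1}^n\Gamma(a_\nu z^{\mu_\nu})\,dz
\]
extends meromorphically from $0<|a_\nu|<1$ to all $a\in(\C^\times)^n$, jointly with $p$ and $q$.

Consider a point at which $p$ and $q$ are multiplicatively independent and every pinch is full. Assume that at the location of each pinch only the $d+1$ gamma factors in its support are singular. Then, near this point,
\[
I=\sum_{\text{pinches}}\frac{R_\pi}{1-\pi}+(\text{a holomorphic function}),
\]
with $R_\pi$ holomorphic. The value of $R_\pi$ at the point is the value of the integrand at the location, with each singular factor $\Gamma(x)$ replaced by the limit of $(1-p^{i_\nu}q^{j_\nu}x)\Gamma(x)$.
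\end{Lemma}

\begin{proof}
We begin with rational integrands. For $\lambda\in P$ and $|w_\nu|<1$ let
\[
J_\lambda(w)=\int_{H_0}\frac{z^\lambda\,dz}{\prod_\nu(1-w_\nu z^{\mu_\nu})}=\sum_m w^m,
\qquad Q(w)=\prod_{\text{circuits }e}(1-w^e),
\]
where $m\in\N_0^n$ runs over the solutions of $\sum m_\nu\mu_\nu=-\lambda$. Only these $m$ can occur in $QJ_\lambda$. The coefficient of $w^m$ is $\sum(-1)^{|E|}$, taken over the sets $E$ of circuits with $\sum_{e\in E}e\le m$. Let $K$ be the largest entry of the sum of all circuits. If $\{\nu:m_\nu\ge K\}$ contains the support of a circuit, then adding or removing this circuit is a sign-reversing involution, and the coefficient vanishes. Otherwise the $\mu_\nu$ with $m_\nu\ge K$ lie in an open half-space, which bounds $\sum m_\nu$. Hence $QJ_\lambda$ is a polynomial of degree at most $c\|\lambda\|+c'$, with coefficients bounded independently of $\lambda$. The constant $c$ depends only on the set $\{\mu_\nu\}$, and not on how often its elements are repeated.

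Let $e$ be a full circuit with support $C$. On the hypersurface $w^e=1$ we have
\begin{equation}\label{eq:ratres}
(1-w^e)J_\lambda(w)=\frac{z^\lambda}{\prod_{\nu\notin C}(1-w_\nu z^{\mu_\nu})},
\qquad\text{where } w_\nu z^{\mu_\nu}=1\text{ for }\nu\in C.
\end{equation}
Indeed, every other circuit involves an index outside $C$. We may therefore expand both sides in powers of the $w_\nu$ with $\nu\notin C$, which reduces the claim to $C=\{1,\dots,n\}$. In that case the solutions $m$ form a ray $m^0+\N_0e$, and $(1-w^e)J_\lambda=w^{m^0}=z^\lambda$.

Now restrict the parameters to $B^{-1}<|a_\nu|<B$ and $|p|,|q|<1-B^{-1}$, with $B$ large. Write the integrand of $I$ as
\[
\tilde\phi(z)\Big/\prod_\nu\prod_{i+j\le k}(1-w_{\nu ij}z^{\mu_\nu}),\qquad w_{\nu ij}=a_\nu p^iq^j .
\]
For $k$ large enough, $\tilde\phi=\sum_\lambda\tilde\phi_\lambda z^\lambda$ is holomorphic near any prescribed compact subset of $H$, so its coefficients decay at any prescribed exponential rate. Treat the $w_{\nu ij}$ as independent variables of modulus less than $B$, and apply the above to the enlarged list of weights. Since $c$ does not depend on $k$, the series $\sum_\lambda\tilde\phi_\lambda QJ_\lambda$ converges to a holomorphic function for large $k$. Dividing by $Q$ and setting $w_{\nu ij}=a_\nu p^iq^j$ gives the continuation.

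A circuit never contains two copies of the same weight. Thus the factors of $Q$ that vanish at the given point correspond to the pinches. They define distinct smooth hypersurfaces, along which $\sum_\lambda\tilde\phi_\lambda J_\lambda$ has at most simple poles. The residues are given by~\eqref{eq:ratres} with $z^\lambda$ replaced by $\tilde\phi(z)$, and they are holomorphic near the point by assumption. After these polar parts are subtracted, the function is holomorphic outside a set of codimension two, hence holomorphic. It remains to specialize the $w_{\nu ij}$.
\end{proof}

Let $\B$ be the connected manifold of all $(\xi,q,s,t)$ with nonzero entries that satisfy $|\xi|^2<|q|<1$ and~\eqref{eq:bal}, where $p=\xi^2/q$. It contains admissible points. By Lemma~\ref{lem:cont}, $\ID$ and $\IA$ therefore extend to meromorphic functions on $\B$. The choice of $\eta$ is immaterial, since a change of $\eta$ amounts to a translation of $u$.

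For $M\in\N_0$ let $\B_M\subset\B$ be the hypersurface $\pi_M=1$, where
\[
\pi_M=q^Ms^2t_1\cdots t_\ell .
\]
The functions $\xi,q,s,t_2,\dots,t_{N-1}$ are coordinates on $\B_M$. We call a point of $\B_M$ \emph{generic} if their values are multiplicatively independent. To describe the residues along $\B_M$ we use the very-well-poised factor
\[
\Delta_n(x)=\frac{\Gamma(x^{\pm1})}{\Gamma((xq^n)^{\pm1})}=\frac{(pqx)_n}{(x)_n}
=(-x)^{-n}q^{-\binom{n+1}2}\frac{\ta(xq^n)}{\ta(x)} .
\]

\begin{Definition}\label{def:series}
Write $c_a=\xi/t_{\ell+a}$. For $I\subseteq\{1,\dots,\ell\}$ write $t_I=\prod_{i\in I}t_i$ and $m_I=\sum_{i\in I}m_i$. With all summation indices non-negative, the series of types $\mathsf D$ and $\mathsf A$ are
\begin{align*}
S_{\mathsf D}(M)&=\sum_{2m_0+m_1+\dots+m_\ell=M}
\frac{\prod_{1\le i<k\le\ell}\Delta_{m_i+m_k}(t_it_k)\,\Delta_{m_i-m_k}(t_i/t_k)}
{\prod_{|I|\text{ even}}(pqt_I)_{m_0+m_I}}
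\prod_{i=1}^\ell\prod_{j=1}^N\frac{(t_it_j)_{m_i}}{(pqt_i/t_j)_{m_i}},\\
S_{\mathsf A}(M)&=\sum_{k_1+\dots+k_r=M}\ \prod_{a<b}\Delta_{k_a-k_b}(c_a/c_b)
\prod_{a\le b}(c_ac_b)_{k_a+k_b}
\prod_{a=1}^r\frac{(\xi c_a/s^2)_{k_a}^\ep}{\prod_{j=1}^N(\xi c_at_j)_{k_a}} .
\end{align*}
\end{Definition}

\begin{Proposition}\label{prop:res}
At a generic point of $\B_M$ the functions $(1-\pi_M)\ID$ and $(1-\pi_M)\Pi\IA$ are holomorphic. Their values are
\[
\Lambda\,S_{\mathsf D}(M)\prod_{|I|=4}(pqt_I)_M\qquad\text{and}\qquad\Lambda\,S_{\mathsf A}(M),
\]
respectively, where
\[
\Lambda=\frac1\kappa\prod_{1\le i\le k\le\ell}\Gamma(t_it_k)\prod_{i\le\ell<j}\Gamma(t_jt_i^{\pm1})\prod_{|I|=4}\Gamma(q^{-M}/t_I)\ne0 .
\]
\end{Proposition}

\begin{proof}
At a generic point, a monomial in $\xi,q,s,t$ equals $1$ only if it is a product of powers of $\pi_M$ and $\xi^{1-r}s^{1+\ep}t_1\cdots t_N$. Give $\xi$ degree $1$, give $t_{\ell+1},\dots,t_N$ degree $1-1/r$, and give $q,s,t_1,\dots,t_\ell$ degree $0$. Then $p$ has degree $2$, $\eta$ has degree $1/r$, and the two monomials just named have degree $0$. Among the coefficients~\eqref{eq:coef}, the numbers $s,t_1,\dots,t_\ell$ and $\xi/t_j\eta$ with $j>\ell$ have degree $0$, and the others have positive degree. A pinch therefore involves only coefficients of degree $0$, and no powers of $p$.

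For $\ID$ it follows that $\pi$ is a positive power of $\pi_M$. A circuit has at most $\ell+1$ weights, so it has exactly one for each of $s,t_1,\dots,t_\ell$, and it reads $2\sigma+\mu_1+\dots+\mu_\ell=0$. There are $|W|$ such circuits. All are full and conjugate under $W$ to the one with $\sigma=\sigma_0$ and $\mu_i=-e_i$. The pinches of the latter are located at
\[
z_i=t_iq^{m_i},\qquad sz^{\sigma_0}=q^{-m_0},\qquad 2m_0+m_1+\dots+m_\ell=M .
\]
If $\sigma$ has its minus signs in the set $I$, then $sz^\sigma=q^{-m_0-m_I}/t_I$. By genericity no further gamma factor is singular, and Lemma~\ref{lem:cont} applies. We have
\[
\lim_{x\to q^{-m}}(1-q^mx)\Gamma(x)=\frac1{\kappa\,(pq)_m},
\]
and we write every other factor as $\Gamma(xq^n)=\Gamma(x)(x)_n$. This gives the summand of $S_{\mathsf D}(M)$ times
\[
\frac1\kappa\,\frac{\prod_{i,k\le\ell}\Gamma(t_it_k)\prod_{i,k\le\ell,\ i\ne k}\Gamma(t_k/t_i)\prod_{|I|=2,4}\Gamma(1/t_I)}
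{\prod_{i<k\le\ell}\Gamma(t_i^{\pm1}t_k^{\pm1})}\prod_{i\le\ell<j}\Gamma(t_jt_i^{\pm1})
=\Lambda\prod_{|I|=4}(pqt_I)_M .
\]

For $\IA$ a pinch must use each of the characters $1/u_1,\dots,1/u_r$ once, with coefficients $\xi/t_{j_a}\eta$, $j_a>\ell$. The condition $\pi=1$ forces the $j_a$ to be distinct, and then $\pi=\pi_M$ on $\B$. Up to the $r!$ permutations, the locations are $y_a=c_aq^{k_a}$ with $k_1+\dots+k_r=M$. Again the pinches are full, and no further factor of $\Phi$ or $\Pi$ is singular. We obtain $S_{\mathsf A}(M)$ times
\[
\frac\Pi\kappa\prod_{\ell<j\le k}\Gamma(pq/t_jt_k)\prod_{j>\ell}\Gamma(pq/s^2t_j)^\ep\prod_{i\le\ell<j}\Gamma(t_j/t_i).
\]
This equals $\Lambda$, because $q^{-M}/t_I$ with $|I|=4$ is $s^2$ for $\ell=4$ and runs through $s^2t_1,\dots,s^2t_5$ for $\ell=5$. Finally, no argument in $\Lambda$ lies in $p^\Z q^\Z$.
\end{proof}

\section{A partial fraction identity and two recurrence relations}\label{sec:rec}

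The next identity is the reason for the restriction $\ell\le5$. In it, $\sigma$ runs through $\Sigma$ and $\alpha$ through the roots of $\mathsf D_\ell$.

\begin{Proposition}[partial fraction identity for spinor weights]\label{prop:pf}
Let $b_1\cdots b_\ell=s^2$ and $G(u)=\ta(s^2/u)^\ep\prod_{m=1}^\ell\ta(u/b_m)$. Then
\begin{equation}\label{eq:pf}
\sum_{\mu\in\{\pm e_1,\dots,\pm e_\ell\}}G(z^\mu)\,
\frac{\prod_{\langle\sigma,\mu\rangle>0}\ta(sz^\sigma)}{\prod_{\langle\alpha,\mu\rangle>0}\ta(z^\alpha)}=0 .
\end{equation}
\end{Proposition}

\begin{proof}
The left-hand side $S(z)$ is $W$-invariant. For $\lambda$ in the root lattice define $p^\lambda z$ by $(p^\lambda z)^\mu=p^{\langle\lambda,\mu\rangle}z^\mu$. In the term with $\mu=e_1$, the weights $\sigma$ and the roots $\alpha$ that occur satisfy
\begin{alignat*}{2}
\sum\sigma&=(2+2\ep)e_1,\qquad&\sum\langle\sigma,\lambda\rangle\sigma&=(1+\ep)\lambda,\\
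\sum\alpha&=(2\ell-2)e_1,\qquad&\sum\langle\alpha,\lambda\rangle\alpha&=2\lambda+(2\ell-4)\lambda_1e_1 .
\end{alignat*}
Moreover $G(pu)=s^{2+2\ep}p^{-\ep}u^{4-2\ell}G(u)$. Put $E=z^\lambda p^{\langle\lambda,\lambda\rangle/2}$ and $E_1=z_1^{2\lambda_1}p^{\lambda_1^2}$. Under $z\mapsto p^\lambda z$, the factor $G(z_1)$, the product over $\sigma$ and the product over $\alpha$ are multiplied by
\[
(s^{2+2\ep}p^2)^{\lambda_1}E_1^{2-\ell},\qquad
(p/s^2)^{(1+\ep)\lambda_1}E^{-1-\ep},\qquad
p^{(\ell-1)\lambda_1}E^{-2}E_1^{2-\ell},
\]
respectively. The whole term is thus multiplied by $E^{1-\ep}$. By symmetry so is every term, and
\begin{equation}\label{eq:level}
S(p^\lambda z)=\bigl(z^\lambda p^{\langle\lambda,\lambda\rangle/2}\bigr)^{1-\ep}S(z).
\end{equation}

The function $S$ has at most simple poles, along the divisors $z^\alpha\in p^\Z$. The reflection in $\alpha$ fixes the divisor $z^\alpha=1$ pointwise and changes the sign of $(z^\alpha-z^{-\alpha})S$, so there is no pole along this divisor. By~\eqref{eq:level} there is none along its translates. Hence $S$ is holomorphic on $H$.

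If $\ell=4$, the Laurent coefficients of $S$ satisfy $S_{\mu-\lambda}=p^{\langle\lambda,\mu\rangle-\langle\lambda,\lambda\rangle/2}S_\mu$. Since they are bounded, they all vanish.

If $\ell=5$, then $S$ is holomorphic on a compact quotient of $H$ and hence constant. We evaluate it at a point with $sz^{\sigma_0}=1$. The terms with $\mu=e_i$ vanish there. For $\mu=-e_i$ the product over $\sigma$ is $\prod_{k\ne i}\ta(1/z_iz_k,s^2z_k)$. Therefore
\[
S=\prod_{k=1}^5\ta(s^2z_k)\sum_{i=1}^5\frac{\prod_m\ta(1/z_ib_m)}{\prod_{k\ne i}\ta(z_k/z_i)} .
\]
Since $1/z_1\cdots z_5=s^2=b_1\cdots b_5$, this is zero by~\eqref{eq:W}.
\end{proof}

Let $T_j$ denote the shift $t_j\mapsto qt_j$, all other parameters being fixed.

\begin{Proposition}\label{prop:rec}
Both $F=\ID$ and $F=\Pi\IA$ satisfy the following relations, where $J\subseteq\{1,\dots,N\}$.
\begin{enumerate}
\item[(a)] If $qYs^2t_1\cdots t_N=\xi^r$ and $|J|=\ell+2$, then
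\begin{equation}\label{eq:recA}
\sum_{j\in J}\frac{t_j}{\prod_{k\in J\setminus\{j\}}\ta(t_jt_k^{\pm1})}\,T_jF=0 .
\end{equation}
\item[(b)] If $Ys^2t_1\cdots t_N=q\xi^r$ and $|J|=r+1$, then, with $\gamma=q^{-1}s^2\prod_{k\notin J}t_k$,
\begin{equation}\label{eq:recB}
\sum_{j\in J}\frac{\ta(\gamma t_j)}{t_j\prod_{k\in J\setminus\{j\}}\ta(t_k/t_j)}\,T_j^{-1}(F/\Pi)=0 .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
In both relations the shifted parameters are balanced. By analytic continuation it suffices to consider parameters of the form~\eqref{eq:scale} with $v$ small. The poles of the gamma functions then lie outside any prescribed compact set of values of $z$ or $y/\eta$. Put
\[
f(w)=\prod_{j=1}^N\ta(t_jw),\qquad Z(w)=\prod_{i=1}^\ell\ta(wz_i^{\pm1}).
\]

\emph{Relation (a) for $\ID$.} The function
\[
\omega(w)=\frac{w\,\ta(w^2)}{\prod_{k\in J}\ta(wt_k^{\pm1})}
\]
satisfies $\omega(pw)=-\omega(1/w)=w^{2\ell}\omega(w)$. Up to a common factor, its residues at the $t_j$ are the coefficients in~\eqref{eq:recA}. Since $Z(pw)=Z(1/w)=w^{-2\ell}Z(w)$, the function $\omega Z$ is elliptic and has equal residues at $t_j$ and $1/t_j$. Hence its residues at the $t_j$ add up to zero. As $T_j\Psi=Z(t_j)\Psi$, the relation already holds for the integrand.

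\emph{Relation (a) for $\Pi\IA$.} We have $T_j(\Pi\Phi)=h(t_j)\Pi\Phi$, where
\[
h(w)=\frac{\ta(qw^2)\,\ta(s^2w)^\ep f(w)}{\prod_{b=1}^r\ta(\xi wy_b)} .
\]
For $y_1\cdots y_r=Y$,
\[
\frac{h(pw)}{h(w)}=\frac{\xi^rY\,w^{-2\ell}}{pq^2s^{2\ep}t_1\cdots t_N}=w^{-2\ell},
\]
so $\omega h$ is elliptic. The factor $f$ removes the poles at $1/t_j$. The remaining poles are at $t_j$, $j\in J$, and at $w_a=1/\xi y_a$. It is therefore enough to show that
\begin{equation}\label{eq:Ra}
\sum_{a=1}^r\int_{\T_Y}R_a(y)\,dy=0,\qquad R_a(y)=\Phi(y)\Res_{w=w_a}\omega h .
\end{equation}
For $y'\in(\C^\times)^r$ consider the auxiliary function
\[
\tilde h(w)=\frac{w^\ell f(w)f(1/w)}{\prod_{b=1}^r\ta(y_b'w^{\pm1}/\xi)} .
\]
It transforms like $Z$ under $w\mapsto pw$ and $w\mapsto1/w$, and it vanishes at all poles of $\omega$. Thus
\begin{equation}\label{eq:aux}
\sum_{a=1}^r\Res_{w=\xi/y_a'}\omega\tilde h=0 .
\end{equation}
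Now fix $a$, and let $y'$ be obtained from $y$ by replacing $y_a$ with $qy_a$. Then $\xi/y_a'=pw_a$, and
\[
\frac{\Phi(y')}{\Phi(y)}=\frac{\ta(y_a^2,qy_a^2)\,\ta(\xi y_a/s^2)^\ep}{f(\xi y_a)}
\prod_{b\ne a}\frac{\ta(y_ay_b,y_b/qy_a)}{\ta(y_a/y_b)} .
\]
At $w=w_a$ we have
\begin{gather*}
\ta(qw^2)=\frac{\ta(y_a^2)}{py_a^4},\qquad
\ta(s^2w)=-\frac{s^2}{\xi y_a}\,\ta(\xi y_a/s^2),\qquad
\prod_b\ta(y_b'/\xi w)=\ta(qy_a^2)\prod_{b\ne a}\ta(y_ay_b),\\
\frac{\ta(\xi wy_a)}{\ta(y_a'w/\xi)}=-p,\qquad
\frac{\ta(\xi wy_b)}{\ta(y_b'w/\xi)}=pq\,\frac{\ta(y_a/y_b)}{\ta(y_b/qy_a)}\quad(b\ne a).
\end{gather*}
Consequently $\tilde h/h$ takes at $w_a$ the value $C\,\Phi(y)/\Phi(y')$, where $C=-(-s^{-2})^\ep q^{-2}(pq)^{r-1}$ depends neither on $a$ nor on $y$. This means that
\[
R_a(y)=C^{-1}\,\Phi(y')\Res_{w=\xi/y'_a}\omega\tilde h .
\]
The theta functions in the denominator of $R_a$ are $\ta(y_b/y_a)$ and $\ta(w_a/t_k)$, $k\in J$. The former are cancelled by the zeros of $1/\Gamma((y_a/y_b)^{\pm1})$. The latter turn $\Gamma(\xi/t_ky_a)$ into a monomial times $\Gamma(\xi/qt_ky_a)$. So no pole is crossed when we move the contour of the $a$th integral in~\eqref{eq:Ra} until $y'$ runs through $\T_{qY}$. All $r$ integrals are then taken over the same torus, and their integrands add up to zero by~\eqref{eq:aux}.

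\emph{Relation (b) for $\Pi\IA$.} We now use
\[
\omega(w)=\frac{\ta(\gamma w)}{w\prod_{k\in J}\ta(t_k/w)},\qquad \frac{\omega(pw)}{\omega(w)}=\frac{(-pw)^rY}{\xi^r}.
\]
Its residues are proportional to the coefficients in~\eqref{eq:recB}. The function $\omega(w)\prod_a\ta(\xi/wy_a)$ is elliptic, and $T_j^{-1}\Phi=\Phi\prod_a\ta(\xi/t_jy_a)$. The relation again holds for the integrand.

\emph{Relation (b) for $\ID$.} We have $T_j^{-1}(\Psi/\Pi)=g(t_j/q)\,\Psi/\Pi$, where
\[
g(w)=\frac{\ta(w^2)\,\ta(s^2w)^\ep f(w)}{Z(w)},\qquad
\frac{g(pw)}{g(w)}=\frac{(-w)^{-r}}{ps^{2\ep}t_1\cdots t_N}=\frac{(-w)^{-r}}{\xi^rY}.
\]
Hence $\omega(w)g(w/q)$ is elliptic. Apart from the $t_j$ with $j\in J$, its poles are the points $qz_i^{\pm1}$, and the residues there are permuted by $W$. It is thus enough to show that
\[
R(z)=\Psi(z;s,t)\,\frac{\omega(qz_1)\,\ta(s^2z_1)^\ep f(z_1)}{\prod_{k>1}\ta(z_1z_k^{\pm1})}
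\]
has integral zero over $H_0$. Fix $q^{1/2}$, put $s'=q^{-1/2}s$, and define $z'\in H$ by $z'^\mu=q^{\mu_1}z^\mu$. Then $z_1'=qz_1$, and
\begin{gather*}
\Gamma(t_jz_1^{\pm1})\,\ta(t_jz_1)=\Gamma(t_jz_1'^{\pm1})\,\ta(t_j/z_1'),\qquad
\Gamma((xz_1)^{\pm1})\,\ta(xz_1)=\Gamma((xz_1')^{\pm1})\,\ta(1/xz_1'),\\
\Gamma(sz^\sigma)=\begin{cases}\Gamma(s'z'^\sigma),&\langle\sigma,e_1\rangle>0,\\
\Gamma(s'z'^\sigma)\,\ta(s'z'^\sigma),&\langle\sigma,e_1\rangle<0.\end{cases}
\end{gather*}
It follows that $R(z)$ equals $\Psi(z';s',t)$ times the term $\mu=-e_1$ of~\eqref{eq:pf}, taken at $z'$ and $s'$, with
\[
G(u)=\omega(1/u)\,\ta(s'^2/u)^\ep f(u)=-\gamma\,\ta(s'^2/u)^\ep\,\ta(u/\gamma)\prod_{k\notin J}\ta(t_ku).
\]
Up to the factor $-\gamma$ this has the form required in Proposition~\ref{prop:pf}, because there are $\ell-1$ indices $k\notin J$ and $\gamma/\prod_{k\notin J}t_k=s'^2$.

The factors $\ta(z_1z_k^{\pm1})$ in the denominator of $R$ are cancelled by zeros of $\Psi$, and the denominator of $\omega(qz_1)$ only turns $\Gamma(t_k/z_1)$ into $\Gamma(t_k/qz_1)$. We may therefore move the contour until $z'$ runs through $H_0$. Since $\Psi(z';s',t)$ is $W$-invariant, the average of the integrand over $W$ vanishes by~\eqref{eq:pf}.
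\end{proof}

\section{An elliptic transformation theorem}\label{sec:main}

We can now prove the main result.

\begin{Theorem}[$\mathsf D_\ell$ to $\mathsf A_{r-1}$ transformation]\label{thm:main}
Let $\ell\in\{4,5\}$, $r\ge2$, $N=\ell+r$ and $\xi^2=pq$. Assume that $s^{\ell-3}t_1\cdots t_N=\xi^{r-1}$, and put $Y=\xi s^{\ell-5}$. Then $\ID=\Pi\IA$ as meromorphic functions on $\B$. For admissible parameters this reads
\begin{multline*}
\frac{\kappa^\ell}{2^{\ell-1}\ell!}\int_{H_0}
\frac{\prod_{\sigma\in\Sigma}\Gamma(sz^\sigma)\prod_{i=1}^\ell\prod_{j=1}^N\Gamma(t_jz_i^{\pm1})}
{\prod_{i<k}\Gamma(z_i^{\pm1}z_k^{\pm1})}\,dz\\
=\Pi_0\prod_{1\le i\le j\le N}\Gamma(t_it_j)\ \frac{\kappa^{r-1}}{r!}\int_{\T_Y}
\frac{\prod_{a\le b}\Gamma(y_ay_b)}{\prod_{a\ne b}\Gamma(y_a/y_b)}
\prod_{a=1}^r\Bigl(\Gamma(\xi y_a/s^2)^{\ell-4}\prod_{j=1}^N\Gamma(\xi/t_jy_a)\Bigr)dy,
\end{multline*}
where $\Pi_0=\Gamma(s^2)$ for $\ell=4$ and $\Pi_0=\prod_{j=1}^N\Gamma(s^2t_j)$ for $\ell=5$.
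\end{Theorem}

\begin{proof}
We first show that the quotient $\ID/(\Pi\IA)$ does not depend on $t$. Use the parameters~\eqref{eq:scale}, fix $q$ and $x_0$, and let $x=(x_1,\dots,x_N)$ vary in
\[
X=\{x\in(\C^\times)^N:\ x_0^{1+\ep}x_1\cdots x_N=1\}.
\]
If the monomial $w$ has order strictly between $0$ and $2$, then $\Gamma(w)$ and $\ta(w)$ are holomorphic at $v=0$ with value $1$. Hence $\ID$, $\IA$ and $\Pi$ are holomorphic at $v=0$, locally uniformly in the other variables, and their Taylor coefficients in $v$ are holomorphic on all of $X$. At $v=0$ we have $\Pi=1$ and
\[
\IA=\frac{(q;q)_\infty^{r-1}}{r!}\int_{\T_1}\prod_{a\ne b}(u_a/u_b;q)_\infty\,du .
\]
This tends to $1$ as $q\to0$, and we take $q$ so small that it is nonzero.

Fix $x^*\in X$, let $C(v)$ be the value of $\ID/(\Pi\IA)$ at $x^*$, and put
\[
F=\ID-C(v)\,\Pi\IA .
\]
This is a power series in $v$ which vanishes at $x^*$ and satisfies~\eqref{eq:recA} and~\eqref{eq:recB}. Suppose that $F\ne0$, and let $F_0(x)$ be its first coefficient that does not vanish identically.

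Let $\ell<i<j\le N$, and use~\eqref{eq:recA} with $J=\{1,\dots,\ell,i,j\}$. After division by $\prod_{k\in J}t_k$, the coefficient of $T_mF$ is asymptotic to $1/\prod_{k\in J\setminus\{m\}}(t_k-t_m)$. Its order is
\[
-\sum_{k\in J\setminus\{m\}}\min(\rho_k,\rho_m).
\]
This is smallest precisely for $m=i$ and $m=j$, and the leading terms of these two coefficients are negatives of each other. Therefore $T_iF_0=T_jF_0$.

Next let $1\le i<j\le\ell+1$, and use~\eqref{eq:recB} with $J=\{i,j,\ell+2,\dots,N\}$. For $m\in J$, the monomial $\gamma t_m$ contains at most two $t_k$ with $k>\ell$, so $\ta(\gamma t_m)\to1$. Also $T_m^{-1}\Pi\to1$. The coefficient of $T_m^{-1}F$ is thus asymptotic to $t_m^{-1}\prod_{k\in J\setminus\{m\}}(1-t_k/t_m)^{-1}$, which has order
\[
-\rho_m+\sum_{k\in J,\ k<m}(\rho_m-\rho_k).
\]
This equals $-\rho_i$ for $m=i$ and $m=j$, and it is larger for all other $m$. The two leading terms are $1/t_i$ and $-1/t_i$. Therefore $T_i^{-1}F_0=T_j^{-1}F_0$.

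The two ranges of indices share the index $\ell+1$. So $F_0$ is invariant under $T_iT_j^{-1}$ for all $i$ and $j$. The quotient of $X$ by these shifts is compact and connected, and hence $F_0$ is constant. It vanishes at $x^*$, which is a contradiction. Thus $F=0$.

The parameters just considered fill a nonempty open subset of $\B$. By analytic continuation, $\ID/(\Pi\IA)$ is everywhere a meromorphic function of $(\xi,q,s)$ alone. Since $S_{\mathsf D}(0)=S_{\mathsf A}(0)=1$, Proposition~\ref{prop:res} shows that it takes the value $1$ at each generic point of $\B_0$. These points give a dense set of triples $(\xi,q,s)$, so the quotient is identically $1$.
\end{proof}

In the language of gauge theory, the numerator of $\Phi$ describes a symmetric tensor, $\ell-4$ fundamental and $N$ antifundamental fields of $\mathrm{SU}(r)$, and $\Pi$ describes the singlets. The case $\ell=4$ is the index identity for the $\Spin(8)$ duality of~\cite{PS1}. The case $\ell=5$ is that for the $\Spin(10)$ duality of~\cite{Ka,PS2}.

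\section{The transformations for $\Spin(m)$ and $\mathsf G_2$ by descent}\label{sec:desc}

For a matrix $A$ let $\Gamma[A]$ be the product of $\Gamma$ over the eigenvalues of $A$. Define $\Gamma_0[A]$ in the same way from $\Gamma_0(x)=(1-x)\Gamma(x)$. Let $G$ be a compact connected Lie group of rank $d$, and let $f$ be a continuous class function on $G$. We put
\[
\langle f\rangle_G=\int_G\frac{f(g)\,dg}{\Gamma_0[\Ad g]}
=\frac{\kappa^d}{|W_G|}\int\frac{f(z)\,dz}{\prod_\alpha\Gamma(z^\alpha)} .
\]
The second integral is over a maximal torus, $\alpha$ runs through the roots, and the equality is Weyl's integration formula. We write $g_V$ for the action of $g$ on a representation $V$. If $S$ is the half-spin representation with weights $\Sigma$, then
\[
\ID=\Bigl\langle\Gamma[sg_S]\prod_{j=1}^N\Gamma[t_jg_{\R^{2\ell}}]\Bigr\rangle_{\Spin(2\ell)} .
\]

\begin{Lemma}\label{lem:desc}
Consider one of the following situations.
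\begin{enumerate}
\item[(i)] $G$ acts orthogonally on a Euclidean space $V$ and transitively on its unit sphere, with connected stabilizer $K$. Here $k=1$ and $u=\bar u=1$.
\item[(ii)] $G=\Spin(n)$ with $n\ge5$, $V=\R^n$ and $K=\Spin(n-2)$. Here $k=2$, the element $u$ lies in the subgroup $\Spin(2)$ that commutes with $K$, and $\bar u\in\mathrm{SO}(2)$ is its image.
\end{enumerate}
If $f_\tau$ are continuous class functions on $G$ that converge uniformly to $f$ as $\tau\uparrow1$, then
\[
\lim_{\tau\uparrow1}\frac{\bigl\langle f_\tau(g)\,\Gamma[\tau g_V\otimes\bar u]\bigr\rangle_G}{\Gamma[\tau^2\operatorname{Sym}^2\bar u]}
=\bigl\langle f(gu)\bigr\rangle_K .
\]
\end{Lemma}

\begin{proof}
The polynomial ring on $V\otimes\R^k$ is the tensor product of the polynomial ring in the inner products of the $k$ vectors and the space $\bigoplus_m\mathcal H_m$ of harmonic polynomials. Restriction identifies the latter with the $G$-finite functions on the manifold $G/K$ of orthonormal $k$-frames. For $k=1$ this is the theory of spherical harmonics. For $k=2$ and $n\ge5$ see~\cite{Ge,TT}. Hence
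\[
P_\tau(g):=\frac{\det(1-\tau^2\operatorname{Sym}^2\bar u)}{\det(1-\tau g_V\otimes\bar u)}
=\sum_{m\ge0}\tau^m\operatorname{tr}\bigl((g,\bar u)\mid\mathcal H_m\bigr).
\]
If $\chi$ is the character of an irreducible representation $U$ of $G$, Frobenius reciprocity gives
\[
\lim_{\tau\uparrow1}\int_G\chi(g)P_\tau(g)\,dg=\operatorname{tr}(u\mid U^K)=\int_K\chi(gu)\,dg .
\]
The function $P_\tau$ is positive and has integral $1$. So the same limit formula holds for every uniformly convergent family of continuous class functions in place of $\chi$. We apply it to
\[
\frac{f_\tau(g)\,\Gamma_0[\tau g_V\otimes\bar u]}{\Gamma_0[\tau^2\operatorname{Sym}^2\bar u]\,\Gamma_0[\Ad g]} .
\]
For $g\in K$, the action of $(gu,\bar u)$ preserves the decomposition of $V\otimes\R^k$ into the tangent space $\mathfrak g/\mathfrak k$ and the normal space $\operatorname{Sym}^2\R^k$ of $G/K$ at the base frame. At $\tau=1$ and at the point $gu$, the displayed function therefore reduces to $f(gu)/\Gamma_0[\Ad_Kg]$.
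\end{proof}

\begin{Theorem}\label{thm:spin}
Let $3\le m\le2\ell$ and $n=N-2\ell+m$. Let $u$ lie in the standard maximal torus of the subgroup $\Spin(2\ell-m)$ that commutes with $\Spin(m)$, and let $t_{n+1},\dots,t_N$ be its eigenvalues on $\R^{2\ell-m}$. Assume that the parameters are balanced, and admissible except that $|t_j|=1$ for $j>n$. Then
\[
\Bigl\langle\Gamma[s(gu)_S]\prod_{j=1}^n\Gamma[t_jg_{\R^m}]\Bigr\rangle_{\Spin(m)}
=\Pi_0\prod_{1\le i\le j\le n}\Gamma(t_it_j)\cdot\IA .
\]
\end{Theorem}

\begin{proof}
For $m=2\ell$ this is Theorem~\ref{thm:main}. For smaller even $m$, order the eigenvalues so that $t_{n+1}t_{n+2}=1$. Apply the identity for $m+2$ with $t_1,t_{n+1},t_{n+2}$ replaced by $t_1/\tau^2,\tau t_{n+1},\tau t_{n+2}$, and divide by $\Gamma(\tau^2,\tau^2t_{n+1}^2,\tau^2t_{n+2}^2)$. Now let $\tau\uparrow1$. The right-hand side is continuous at $\tau=1$, and the limit of the left-hand side is given by Lemma~\ref{lem:desc}\,(ii). The factor $\prod_{j\le n}\Gamma(t_jt_{n+1},t_jt_{n+2})$ appears on both sides and cancels. For odd $m$ we start from $m+1$ and use Lemma~\ref{lem:desc}\,(i) in the same way.
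\end{proof}

The cases $(\ell,m)=(4,7)$, $(5,7)$, $(5,8)$ and $(5,9)$ are the index identities for the four dualities of Cho~\cite{Cho}. The two dualities of Pouliot~\cite{P} arise when we descend along the spinor instead.

\begin{Theorem}\label{thm:G2}
Let $r\ge2$, $t_1\cdots t_n=\xi^{r-1}$ and $|\xi|^{1-1/r}<|t_j|<1$. Put
\[
\Phi_n(y)=\frac{\prod_{a\le b}\Gamma(y_ay_b)}{\prod_{a\ne b}\Gamma(y_a/y_b)}\prod_{a=1}^r\prod_{j=1}^n\Gamma(\xi/t_jy_a).
\]
If $n=r+4$, then, with $\mathbf 8$ the spin representation of $\Spin(7)$,
\begin{equation}\label{eq:B3}
\Bigl\langle\prod_{j=1}^n\Gamma[t_jg_{\mathbf 8}]\Bigr\rangle_{\Spin(7)}
=\prod_{1\le i\le j\le n}\Gamma(t_it_j)\ \frac{\kappa^{r-1}}{r!}\int_{\T_\xi}\Phi_n(y)\,dy .
\end{equation}
If $n=r+3$, then, integrating over $|z_i|=1$ with $z_1z_2z_3=1$,
\begin{equation}\label{eq:G2}
\frac{\kappa^2}{12}\int\frac{\prod_{i=1}^3\prod_{j=1}^n\Gamma(t_jz_i^{\pm1})\,dz}{\prod_{i}\Gamma(z_i^{\pm1})\prod_{i\ne k}\Gamma(z_i/z_k)}
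=\frac{\prod_{i\le j}\Gamma(t_it_j)}{\prod_{j}\Gamma(t_j)}\ \frac{\kappa^{r-1}}{r!}
\int_{\T_\xi}\Phi_n(y)\prod_{a=1}^r\Gamma(\xi/y_a)\,dy .
\end{equation}
\end{Theorem}

\begin{proof}
The half-spin representation of $\Spin(8)$ is real, and the group acts transitively on its unit sphere. The stabilizer is a copy of $\Spin(7)$, on which the vector representation restricts to $\mathbf 8$. In Theorem~\ref{thm:main} with $\ell=4$, take $s=\tau$, replace $t_1$ by $t_1/\tau$, and divide by $\Pi_0=\Gamma(\tau^2)$. Then Lemma~\ref{lem:desc}\,(i) gives~\eqref{eq:B3}.

The group $\Spin(7)$ acts transitively on the unit sphere of $\mathbf 8$ with stabilizer $G_2$. On a maximal torus of $G_2$ the eigenvalues in $\mathbf 8$ are $1,1,z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}$. In~\eqref{eq:B3} take $t_{r+4}=\tau$, replace $t_1$ by $t_1/\tau$, and divide by $\Gamma(\tau^2)$. The same lemma gives~\eqref{eq:G2}, multiplied by $\prod_{j\le r+3}\Gamma(t_j)^2$.
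\end{proof}

For $r=2$ we have $\Gamma(y_1^2,y_2^2,y_1y_2)=1$ on $\T_\xi$. The integral on the right of~\eqref{eq:G2} is then Spiridonov's elliptic beta integral~\cite{Sp}, and we recover the evaluation of Ito and Noumi~\cite{IN}.

\section{Extensions of the Frenkel--Turaev summation by residues}\label{sec:series}

Theorem~\ref{thm:main} and Proposition~\ref{prop:res} give the following identity at generic points of $\B_M$, and hence as an identity of meromorphic functions on $\B_M$.

\begin{Theorem}\label{thm:series}
Let $M\in\N_0$, $s^2t_1\cdots t_\ell=q^{-M}$ and $s^{\ell-3}t_1\cdots t_N=\xi^{r-1}$. Then the series of Definition~\ref{def:series} satisfy
\[
S_{\mathsf D}(M)\prod_{|I|=4}(pqt_I)_M=S_{\mathsf A}(M).
\]
\end{Theorem}

The series $S_{\mathsf A}$ is of the Gustafson--Rakha type studied in~\cite{R17}. The theorem reduces it, whatever its dimension, to a four- or fivefold sum. Two specializations deserve to be stated separately.

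\begin{Corollary}\label{cor:series}
(i) If $t_1t_2t_3t_4t_5^2=q^M$, then, with $I\subseteq\{1,2,3,4\}$,
\begin{multline*}
\sum_{2m_0+m_1+\dots+m_4=M}
\frac{\prod_{1\le i<k\le4}\Delta_{m_i+m_k}(t_it_k)\,\Delta_{m_i-m_k}(t_i/t_k)}{\prod_{|I|\text{ even}}(pqt_I)_{m_0+m_I}}
\prod_{i=1}^4\prod_{j=1}^5\frac{(t_it_j)_{m_i}}{(pqt_i/t_j)_{m_i}}\\
=\frac{(pq/t_5^2)_M}{(pq)_M\prod_{i=1}^4(pqt_i/t_5)_M}.
\end{multline*}
(ii) If $t_1t_2t_3=q^{-M}$ and $t_1\cdots t_{r+3}=\xi^{r-1}$, then, with $c_a=\xi/t_{a+3}$,
\begin{multline}\label{eq:G2series}
\sum_{m_1+m_2+m_3=M}\ \prod_{1\le i<k\le3}\Delta_{m_i-m_k}(t_i/t_k)
\prod_{i=1}^3\Bigl(\Delta_{m_i}(t_i)\prod_{j=1}^{r+3}\frac{(t_it_j)_{m_i}}{(pqt_i/t_j)_{m_i}}\Bigr)\\
=\prod_{i=1}^3(pqt_i)_M\sum_{k_1+\dots+k_r=M}
\frac{\prod_{a<b}\Delta_{k_a-k_b}(c_a/c_b)\prod_{a\le b}(c_ac_b)_{k_a+k_b}}
{\prod_{a=1}^r\bigl((\xi c_a)_{k_a}\prod_{j=1}^{r+3}(\xi c_at_j)_{k_a}\bigr)} .
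\end{multline}
\end{Corollary}

\begin{proof}
For (i), take $\ell=4$, $r=2$, $t_6=\xi$ and $s=1/t_1\cdots t_5$. The factors with $j=6$ disappear from $S_{\mathsf D}$. Since $c_2=1$, only the term with $k_2=0$ survives in $S_{\mathsf A}$, and it equals $(pq/t_5^2)_{2M}/\prod_{j=1}^5(pqt_j/t_5)_M$. Finally $(pq/t_5^2)_{2M}=(pq/t_5^2,pqt_1t_2t_3t_4)_M$.

For (ii), take $\ell=4$. The factors with $|I|=4$ combine to $(pq^{1-m_0}/s^2)_{m_0}$. When $s=t_4=1$, this factor forces $m_0=0$, and $(t_4^2)_{m_4}$ forces $m_4=0$. For each $i\le3$, the factors that involve both $t_i$ and $t_4$ multiply to $1/(t_i)_{m_i}$. If $\{i,j,k\}=\{1,2,3\}$, then
\[
\frac{\Delta_{m_j+m_k}(t_jt_k)}{(pqt_jt_k)_{m_j+m_k}}=\frac1{(q^{-M}/t_i)_{M-m_i}}=\frac{(pqt_i)_{m_i}}{(pqt_i)_M}.
\]
Renumbering $t_5,\dots,t_N$ gives~\eqref{eq:G2series}.
\end{proof}

For $r=2$ the product $\prod_{a\le b}(c_ac_b)_{k_a+k_b}$ in~\eqref{eq:G2series} equals $(\xi)_M(c_1^2)_{2M}$ for every term. The remaining sum is a multiple of~\eqref{eq:FT} with
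\[
(a,b,c,d,e)=(c_1^2/\xi,\ c_1/t_1,\ c_1/t_2,\ c_1/t_3,\ c_1/p).
\]
Hence, for $t_1t_2t_3=q^{-M}$ and $t_4t_5=\xi q^M$, the left-hand side of~\eqref{eq:G2series} equals
\[
\frac{(\xi)_M\,(pq/t_4^2)_{2M}}{(pq,pq/t_4,pq/t_5)_M}\prod_{i=1}^3\frac{(pqt_i,\xi t_i)_M}{(pqt_i/t_4,pqt_i/t_5)_M}.
\]
This is a Frenkel--Turaev summation on $\mathsf G_2$, the discrete counterpart of the integral in~\cite{IN}.

\begin{Remark}
Taking residues in~\eqref{eq:recA} gives a Pascal-type rule that connects the series for $M$ and $M-1$. In this sense the partial fraction mechanism behind~\cite{S} carries over to spinor weights. We have not constructed an algebra of elliptic commuting variables or a lattice path model for these series. It would be interesting to have one that explains Corollary~\ref{cor:series} by convolution.
\end{Remark}

\begin{Remark}
For general $\ell\ge4$, the exponent $1-\ep$ in~\eqref{eq:level} becomes $2-2^{\ell-4}$. This is negative for $\ell\ge6$, so the sum in~\eqref{eq:pf} is no longer forced to be constant. The same happens for $\mathsf D_5$ with two or more half-spin factors. For the latter case, Berkooz, Cho, Kraus and Strassler~\cite{BCKS} have proposed a duality in which $\mathrm{SU}(r)$ is accompanied by a symplectic group. The corresponding integral identity is not covered by our results, and we leave it as an open problem.
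\end{Remark}

\end{document}
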